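# The sharp linear bound on the zero forcing number of connected graphs of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gentner and Rautenbach proved that, with a few small exceptions, a connected graph of order $n$ and maximum degree $\Delta\ge 3$ has zero forcing number at most $\frac{\Delta-2}{\Delta-1}n$. We improve the coefficient of $n$ for every $\Delta\ge3$ and determine its optimal value. It is $13/28$ for $\Delta=3$ and $\frac{(2\Delta-1)(\Delta-2)}{2\Delta^2-3\Delta+2}$ for $\Delta\ge4$. This disproves the conjecture of Girão, Mészáros and Smith that the optimal coefficient for $\Delta=3$ is $1/2$.

## 1. Introduction

Graphs are finite and simple. Colour some vertices of a graph $G$ blue and the others white. A blue vertex with exactly one white neighbour may *force* that neighbour to become blue. The *zero forcing number* $Z(G)$ is the least size of an initial blue set from which every vertex can be made blue [1]. Put

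$$z_\Delta=\limsup_{n\to\infty}\ \max\{Z(G)/n:\ G\text{ connected},\ |G|=n,\ \Delta(G)\le\Delta\}.$$

### Previous results

Amos, Caro, Davila and Pepper [2] proved $Z(G)\le\frac{(\Delta-2)n+2}{\Delta-1}$ for connected graphs of maximum degree $\Delta\ge2$. For $\Delta\ge3$, Gentner and Rautenbach [7] improved this to

$$Z(G)\le \frac{\Delta-2}{\Delta-1}\,n \tag{1}$$

apart from a few small graphs. For $\Delta=3$ and girth at least $5$, they proved $Z(G)\le \frac n2-\frac{n}{24\log_2 n+6}+2$. To our knowledge, the bound $z_\Delta\le\frac{\Delta-2}{\Delta-1}$ has not been improved for any $\Delta\ge3$.

Girão, Mészáros and Smith [8] proved $z_3\ge4/9$, refuting a conjecture from [7], and conjectured that $z_3=1/2$. Brešar and Brezovnik [3] showed that exactly 15 connected cubic graphs satisfy $Z(G)=n/2$.

### New results

**Theorem 1.** *Let $G$ be a connected graph with $n$ vertices, $e$ edges and maximum degree at most $3$. Then*

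$$Z(G)\le\frac{13n+34}{28}.$$

*If $G$ is not cubic, then*

$$Z(G)\le\frac{5n+e+11}{14}\le\frac{13n+21}{28}.$$

*The first bound is attained by $K_{3,3}$. Infinitely many graphs attain equality throughout the second.*

**Theorem 2.** *Let $\Delta\ge4$, and let $G$ be a connected graph of order $n$ and maximum degree at most $\Delta$. Then*

$$Z(G)\le\frac{(2\Delta-1)(\Delta-2)\,n+6\Delta-4}{2\Delta^2-3\Delta+2},$$

*with equality for $K_{\Delta,\Delta}$. If $G$ is not $\Delta$-regular, then $6\Delta-4$ can be replaced by $4\Delta-4$, and the resulting bound is attained by infinitely many graphs.*

**Corollary 3.** *We have $z_3=\frac{13}{28}$, and for $\Delta\ge4$,*

$$z_\Delta=\frac{(2\Delta-1)(\Delta-2)}{2\Delta^2-3\Delta+2}=\frac{\Delta-2}{\Delta-1}-\frac{\Delta-2}{(\Delta-1)(2\Delta^2-3\Delta+2)}.$$

These bounds improve (1) by a term linear in $n$. They are strictly smaller than (1) for $n>34$ when $\Delta=3$, and for $n>6\Delta+6$ when $\Delta\ge4$. Theorem 1 also improves the girth-5 bound of [7], without any girth assumption.

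### Method and credit

We use the sequence description of zero forcing from [4]. Our starting point is the greedy argument of Caro and Pepper [5], also used in [3, 7]. We analyse it with a potential, the number of boundary vertices, and recover its losses by inserting extra moves earlier in the sequence.

The extremal graphs are trees of small gadgets, as in [8]. The subdivided $K_{3,3}$ appears as a gadget in [3], and Fischer [6] uses a similar arrangement of gadgets around a triangle. All proofs below are self-contained.

## 2. Sequences

A *sequence* in $G$ is a list of *moves* $v_1\to w_1,\dots,v_k\to w_k$ such that

$$w_i\in N(v_i)\setminus\bigcup_{j<i}N[v_j]\quad\text{for all } i.$$

We say that $v_i$ is *played*, that it *dominates* $N[v_i]$, and that $w_i$ is its *witness*. Thus a vertex can be played exactly when it has an undominated neighbour. A vertex is played at most once and is a witness at most once. If it has both roles, it is a witness first. Let $\mu(G)$ be the maximum length of a sequence.

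**Lemma 4.**

(a) *$\mu(G)=|G|-Z(G)$ (see [4]).*

(b) *$\mu$ is additive over components, and $\mu(G-v)\le\mu(G)\le\mu(G-v)+2$.*

(c) *Let $z$ have degree at most $2$ in $G$. Form $G^+$ by replacing $z$ with a path of length $h\ge1$, attaching the edges at $z$ to different ends of the path. Then $\mu(G^+)\ge\mu(G)+h$.*

*Proof.* (a) A chronological list of forces is a sequence. Conversely, given a sequence, colour all vertices except its witnesses blue. Then $v_i$ forces $w_i$ for $i=1,\dots,k$ in turn.

(b) Additivity is clear, and a sequence in $G-v$ is a sequence in $G$. Deleting the at most two moves involving $v$ from a sequence in $G$ gives a sequence in $G-v$.

(c) By iteration, it suffices to treat $h=1$. Let the path be $z_1z_2$, and let $c_j$ be the other neighbour of $z_j$, if there is one. Take a longest sequence in $G$.

- If $z$ is a witness, say in $c_1\to z$, replace this move by $c_1\to z_1,\ z_1\to z_2$. If $z$ is played later, its move is $z\to c_2$; replace it by $z_2\to c_2$.
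- If $z$ is played but is not a witness, say in $z\to c_2$, replace this move by $z_1\to z_2,\ z_2\to c_2$.
- Otherwise, let $\tau_j$ be the index of the move with witness $c_j$, with $\tau_j=0$ if there is none. Assume $\tau_1\le\tau_2$, and insert $z_1\to z_2$ after the first $\tau_1$ moves. At that point $c_2$ has not been played, and $c_1$ is not needed as a later witness.

Each case gives a sequence in $G^+$ with one more move. ∎

## 3. The extremal graphs

Throughout, $d=\Delta-1\ge2$. Let $K_4^*$ and $K_{3,3}^*$ be obtained from $K_4$ and $K_{3,3}$ by subdividing one edge once.

Two vertices with the same open neighbourhood cannot both be played. Hence every complete bipartite graph has $\mu\le2$. In particular, $Z(K_{\Delta,\Delta})\ge2\Delta-2$, which matches the first bound in each theorem.

We also have $\mu(K_{3,3}^*)\le3$. To see this, let the sides of $K_{3,3}$ be $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, with $a_3b_3$ subdivided. Every zero forcing set meets both twin pairs $\{a_1,a_2\}$ and $\{b_1,b_2\}$. Suppose one has size three and contains, say, $a_1$ and $b_1$.

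The subdivision vertex cannot make the first force, as that needs two more blue vertices. So after the first force, the blue set is the closed neighbourhood of a vertex of degree three. It contains $a_1$ and $b_1$, so by symmetry it is $\{a_1,b_1,b_2,b_3\}$. No further force is possible. Hence $Z(K_{3,3}^*)\ge4$.

(Thus $K_{3,3}^*$ should be added to the exceptions to (1) listed in the arXiv version of [7]. We do not use (1).)

By Lemma 4(b), every $S\subseteq V(G)$ satisfies

$$\mu(G)\le 2|S|+\mu(G-S). \tag{2}$$

We apply this with $S$ the set of vertices called *connectors* below.

**The case $\Delta\ge4$.** Start with $K_{d,d+1}$ and repeat the following $k$ times. Add a connector and $d$ new copies of $K_{d,d+1}$. Join the connector to one old vertex of degree $d$ and to one vertex of degree $d$ in each new copy.

The result is connected, has maximum degree $\Delta$, and is not regular. By (2),

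$$n=(2d^2+d+1)k+2d+1,\qquad \mu\le 2k+2(dk+1).$$

Hence $Z\ge(2d+1)(d-1)k+2d-1$. This equals the non-regular bound of Theorem 2.

**The case $\Delta=3$.** Start with $K_{3,3}^*$ and repeat the following $k$ times. Add two connectors, one copy of $K_{2,3}$, and three copies of $K_{3,3}^*$. Join the first connector to the old graph, to the new $K_{2,3}$, and to one new $K_{3,3}^*$. Join the second connector to the new $K_{2,3}$ and to the other two new copies of $K_{3,3}^*$. Each new edge is attached at a vertex of current degree two.

At each stage the graph is connected, with one vertex of degree two and all others of degree three. It has $n=28k+7$, and (2) gives $\mu\le15k+3$. Thus

$$Z\ge13k+4=\frac{13n+21}{28}.$$

Joining one more connector to the vertex of degree two and to two new copies of $K_{3,3}^*$ gives a cubic graph with $n=28k+22$ and $Z\ge13k+11$. So $13/28$ is optimal for cubic graphs as well.

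It remains to prove the upper bounds.

## 4. Reductions

We treat all degrees together, using the following constants.

| | $A$ | $C$ | $\gamma$ | $\lambda$ | $M$ |
|---|---|---|---|---|---|
| $d=2$ | $14$ | $15/2$ | $1/2$ | $3$ | $11$ |
| $d\ge3$ | $2d^2+d+1$ | $2d+2$ | $0$ | $2d-2$ | $4d$ |

In both rows,

$$Cd-A=d-1,\qquad M=\lambda+C+\gamma,\qquad 2A-C+\gamma\Delta=dM,\qquad A\ge2d^2+4. \tag{3}$$

Call a graph *admissible* if it is connected, has maximum degree at most $\Delta$, and is not $\Delta$-regular. Define

$$\operatorname{def}(G)=\sum_{v}(\Delta-\deg v),\qquad W(G)=A\mu(G)-C|G|-\gamma\operatorname{def}(G).$$

**Theorem 5.** *Every admissible graph satisfies $W(G)\ge-M$.*

By Lemma 4(a), this is exactly the non-regular bound of Theorems 1 and 2. If $G$ is connected and $\Delta$-regular, choose $v$ with $G-v$ connected. Then

$$W(G)\ge W(G-v)-C+\gamma\Delta\ge-M-C+\gamma\Delta.$$

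The right side is $-17$ for $\Delta=3$ and $-(6\Delta-4)$ for $\Delta\ge4$, which gives the remaining bounds. So Theorem 5 and Section 3 imply Theorems 1 and 2 and Corollary 3.

### Pieces

A *piece* is one of the following rooted graphs $Q$, with an associated integer $q$.

| $Q$ | root | $q$ |
|---|---|---|
| $K_1$ | its vertex | $0$ |
| $K_{d+1}$ | any vertex | $1$ |
| $K_{d,d+1}$ | a vertex of degree $d$ | $2$ |
| $K_4^*$ (only if $d=2$) | the vertex of degree $2$ | $2$ |
| $K_{3,3}^*$ (only if $d=2$) | the vertex of degree $2$ | $3$ |

By inspection, each piece is connected and bridgeless, has $qd+1$ vertices, and contains an induced path of length $q$ starting at its root. Each also satisfies

$$q(d-1)+\gamma(\operatorname{def}(Q)-1)\le\lambda. \tag{4}$$

Together with (3), this gives

$$W(Q)\ge Aq-C|Q|-\gamma\operatorname{def}(Q)\ge-M. \tag{5}$$

An induced copy of a piece is *pendant* if exactly one edge leaves it. By the degree bound, we may take the end of this edge in the piece as its root. The other end is its *attachment vertex*.

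The core of the proof is the following proposition, proved in Section 5. Write $K^-$ for a graph $K$ with one edge deleted.

**Proposition 6.** *Let $H$ be an admissible graph with at least two vertices such that*

- *(H1) no two leaves have a common neighbour;*
- *(H2) $H$ has no subgraph $K_{d+2}^-$ or $K_{d+1,d+1}^-$;*
- *(H3) $H$ has no pendant $K_{d+1}$ or $K_{d,d+1}$.*

*Put $\pi(v)=\lambda$ if $v$ is a leaf, and $\pi(v)=\gamma(\Delta-\deg v)$ otherwise. Extend $\pi$ additively to sets. Then*

$$A\mu(H)-C|H|-\pi(V(H))\ge-M.$$

### Proof of Theorem 5 from Proposition 6

Let $G$ be a counterexample of minimum order. By (5), $G$ is not a piece.

**Claim 1.** *No two pendant pieces have the same attachment vertex.*

Suppose $Q$ and $Q'$, with integers $q$ and $q'$, are attached at $c$. Their root paths together with $c$ form an induced path $y_0\dots y_{q+q'+2}$ with $c=y_{q+1}$. Play $y_0\to y_1,\dots,y_q\to c$. Then play longest sequences of all components of $G-c$ other than $Q$ and $Q'$. Finally play $c\to y_{q+2}$ and continue along the path. This is a sequence in $G$.

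Let $k=\deg c$. The graph $G-c$ has at most $k$ components, all admissible, and $\operatorname{def}(G)=\operatorname{def}(G-c)+\Delta-2k$. Apply (5) to $Q$ and $Q'$, and minimality to the other components. Since $M>2\gamma$,

$$W(G)\ge-kM+2A-C+\gamma(2k-\Delta)\ge-\Delta M+2A-C+\gamma\Delta=-M,$$

a contradiction.

**Claim 2.** *If $G$ has a subgraph $J$ isomorphic to $K_{d+2}^-$ or $K_{d+1,d+1}^-$, then $d=2$ and $J$ consists of the non-root vertices of a pendant piece.*

Let $u,u'$ be the ends of the missing edge. They are non-adjacent in $G$, since $G$ is connected and not $\Delta$-regular. So $J$ is induced. Only $u$ and $u'$ can have neighbours outside $J$, and each has at most one.

Let $u=y_0,\dots,y_h=u'$ be a shortest path in $J$, so that $h=2$ or $h=3$, respectively. For $d\ge3$, the quantity $hA-C|J|$ equals $2d^2-4d-2$ or $2d^2-5d-1$, and is positive. For $d=2$, we have $hA>C(|J|-1)$.

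Suppose $u$ and $u'$ have no common neighbour outside $J$. Contract $J$ to one vertex. The resulting graph $G'$ is admissible, and $\operatorname{def}(G')\ge\operatorname{def}(G)$. Lemma 4(b,c) gives $\mu(G)\ge\mu(G')+h$. Hence $W(G)\ge W(G')\ge-M$, a contradiction.

So $u$ and $u'$ have a common neighbour $c$ outside $J$. Take a longest sequence in the admissible graph $G-J$. Insert $y_0\to y_1,\dots,y_{h-1}\to y_h$ immediately after the move with witness $c$, or at the start if there is none. This shows $\mu(G)\ge\mu(G-J)+h$. For $d\ge3$, we obtain the contradiction $W(G)\ge W(G-J)\ge-M$.

For $d=2$, the set $V(J)\cup\{c\}$ induces $K_4^*$ or $K_{3,3}^*$. This piece is pendant because it is not all of $G$. Claim 2 follows.

Each pendant piece is a component of the graph obtained from $G$ by deleting all bridges. Hence distinct pendant pieces are disjoint. Form $H$ by deleting the non-root vertices of every pendant piece.

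The leaves of $H$ are exactly the roots, and every other vertex of $H$ keeps its neighbourhood. Thus $H$ is admissible and has at least two vertices. Claims 1 and 2 give (H1) and (H2). A pendant $K_{d+1}$ or $K_{d,d+1}$ in $H$ would contain no leaf, so it would already be pendant in $G$ and would have been reduced. This gives (H3).

Summing over the pendant pieces, we have $|G|=|H|+d\sum q$. Lemma 4(b,c) gives $\mu(G)\ge\mu(H)+\sum q$. A pendant piece $Q$ contributes $\operatorname{def}(Q)-1$ to $\operatorname{def}(G)$. By (3), (4) and Proposition 6,

$$W(G)\ge A\mu(H)-C|H|-\pi(V(H))\ge-M,$$

a contradiction. ∎

## 5. Proof of Proposition 6

For $H=K_2$, the assertion is $A-2C-2\lambda\ge-M$, which holds in both rows of the table. Assume $|H|\ge3$.

### 5.1 A greedy sequence

**The opening.** If $d\ge3$ and $H$ has leaves, play all its leaves. This is possible by (H1). In every other case, play a single vertex $v_0$ of minimum degree. Let $m_0$ be the number of vertices played, and let $F_0$ be the set they dominate.

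The opening is followed by *steps* $1,2,\dots,T$, each consisting of one move. Let $F_i$ be the dominated set at *time* $i$, that is, after step $i$, and put $R_i=V(H)\setminus F_i$. The *trace* of $v\in F_i$ at time $i$ is $N(v)\cap R_i$. The *boundary* $B_i$ is the set of vertices of $F_i$ with nonempty trace.

**Step $i$.** If $R_{i-1}\ne\emptyset$, play a vertex $v_i\in B_{i-1}$ whose trace $X_i$ is as small as possible. Then $F_i=F_{i-1}\cup X_i$. Since $H$ is connected, the process ends with $F_T=V(H)$.

Every vertex of $F_0$ has a neighbour in $F_0$. For $i\ge1$, every vertex of $F_i$ has a neighbour in $F_{i-1}$. Hence traces have size at most $d$.

A vertex of $F_i$ is *full at time $i$* if its trace has size $d$. It then has degree $\Delta$ and exactly one neighbour in $F_i$. Traces only shrink, so it was also full at every earlier time at which it was dominated.

Step $i$ is *full* if $|X_i|=d$, and *short* otherwise. Just before a full step, all boundary vertices are full.

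We need a rule for breaking ties in full steps. A full vertex is a *trap* at time $i$ if its trace is the vertex set of a $K_d$-component of $H[R_i]$, or one side of a $K_{d,d}$-component of $H[R_i]$.

*A nonempty boundary contains a vertex that is not a trap.* Indeed, let $v$ be a trap, with component $D$. Then $V(D)\cup\{v\}$ induces $K_{d+1}$ or $K_{d,d+1}$, and $v$ has exactly one neighbour outside this set. By (H3), another boundary vertex $w$ has a neighbour in $D$. Suppose $w$ is also a trap. In the clique case its trace is $V(D)$. In the bipartite case, the degree bound makes its trace the side opposite to the trace of $v$. In both cases $V(D)\cup\{v,w\}$ violates (H2).

**Rule for a full step $i$.** If $i\ge2$ and some vertex of $X_{i-1}$ is adjacent to an isolated vertex of $H[R_{i-1}]$, play such a vertex. Otherwise play any boundary vertex that is not a trap.

Since $d\ge2$, a vertex chosen by the first clause is not a trap either. So no step plays a trap.

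### 5.2 Values and debts

A vertex of $X_i$ is *dead* if it has no neighbour in $R_i$, and *live* otherwise. For $i\ge1$, define:

- $s_i=d-|X_i|$;
- $a_i$, the number of dead vertices in $X_i$;
- $t_i$, the number of vertices of $B_{i-1}$ whose trace at time $i-1$ is $X_i$;
- $\ell_i=t_i+a_i-1+\pi(X_i)$.

Every vertex of $X_i$ has degree at least $t_i$. If $d\ge3$, then $\pi(X_i)=0$, because all leaves lie in $F_0$.

By the minimality of $X_i$, exactly $t_i$ vertices leave the boundary in step $i$. Exactly $|X_i|-a_i$ vertices enter it. Define the *values*

$$g_0=Am_0-C|F_0|-\pi(F_0)+|B_0|,$$

$$g_i=A-C|X_i|-\pi(X_i)+|B_i|-|B_{i-1}|=(C-1)s_i-\ell_i\qquad(i\ge1),$$

where the last equality uses (3). Since $B_T=\emptyset$,

$$\sum_{i=0}^Tg_i=A(m_0+T)-C|H|-\pi(V(H)). \tag{6}$$

Call step $i$ *clean* if every vertex of $X_i$ is full at time $i$. Each vertex of $X_i$ then has $v_i$ as its only neighbour in $F_i$. So $\ell_i=0$, and the step does not change the trace of any vertex of $B_{i-1}\setminus\{v_i\}$.

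For a short step $j$, define its *surplus* to be $\sigma_j=g_j-2d$ if it is clean, and $\sigma_j=g_j$ otherwise. Thus each clean short step keeps a *reserve* of $2d$.

**Lemma 7.** *Let $j$ be a short step. If $d=2$, then $\sigma_j\ge5/2$. If $d\ge3$, then $\sigma_j\ge2s_j$, except that $\sigma_j=1$ when $j$ is clean and $s_j=1$.*

*Proof.* Let $d=2$ and $X_j=\{y\}$. A clean step has surplus $13/2-4=5/2$. Otherwise $\ell_j\le\deg y+\pi(y)\le4$, so again $\sigma_j\ge5/2$.

Let $d\ge3$. A clean step has surplus $(2d+1)s_j-2d$, which gives the claim. Otherwise $\ell_j\le2d-s_j$, so $\sigma_j\ge(2d+2)s_j-2d\ge2s_j$. ∎

For a full step $i$, put $r_i=\ell_i-\sum_j\sigma_j$, where $j$ runs over the maximal, possibly empty, run of short steps immediately following $i$. If $r_i>0$, call $i$ a *debtor* with *debt* $r_i$. If $\kappa$ is the number of clean short steps, then

$$\sum_{i=1}^Tg_i\ge2d\kappa-\sum_{i\text{ debtor}}r_i. \tag{7}$$

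**Lemma 8.** *Every debt is at most $2d$.*

*Proof.* For $d\ge3$, we have $\ell_i\le(d+1)+d-1=2d$. Let $d=2$.

Suppose $X_i$ contains no leaf. If $t_i=3$, then $\pi(X_i)=0$. If $t_i\le2$, then $\pi(X_i)\le1$. In both cases $\ell_i\le4$.

Now let $X_i=\{x,y\}$ with $x$ a leaf. Then $t_i=1$, and $y$ is not a leaf by (H1). So $\ell_i\le11/2$. If $y$ is full at time $i$, then $\ell_i=4$.

Otherwise step $i+1$ exists and is short. This is clear if $y$ is live. If $y$ is dead, it has a neighbour $w\ne v_i$ in $B_{i-1}$. This vertex is full at time $i-1$ and is not adjacent to $x$, so its trace at time $i$ has size one. Lemma 7 now gives $r_i\le3$. ∎

### 5.3 The structure of a debtor

For a vertex $x$, let $p(x)$ be the least $p\ge0$ with $N(x)\subseteq F_p$.

**Lemma 9.** *If $i$ is a debtor, then $X_i$ contains a dead vertex $x$ of one of the following types.*

- *Type I: $x$ has both a neighbour and a non-neighbour in $X_i\setminus\{x\}$.*
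- *Type II: $N(x)\subseteq F_{i-1}$; moreover, if $p=p(x)\ge1$ and step $p$ is full, then $X_p\not\subseteq N(x)$.*

*Proof.* Suppose there is no such vertex. Call $x\in X_i$ *isolated* if $N(x)\subseteq F_{i-1}$. Since Type I does not occur, each dead vertex is isolated or is adjacent to all other vertices of $X_i$.

**Case 1: $X_i$ has no isolated vertex.**

Some vertex of $X_i$ is live, since otherwise $v_i$ was a trap. A live vertex is adjacent to all $a_i$ dead vertices and to the $t_i$ boundary vertices with trace $X_i$. Its trace at time $i$ is therefore nonempty and has size at most $d+1-t_i-a_i$. So

$$s_{i+1}\ge t_i+a_i-1.$$

If $d\ge3$, then $s_{i+1}\ge\ell_i>0$. Lemma 7 gives $\sigma_{i+1}\ge\ell_i$, contradicting $r_i>0$.

If $d=2$, then $t_i+a_i\le2$. Also $X_i$ has no leaf, since a leaf would be isolated. Thus $\ell_i\le2$. As $\ell_i>0$, either $t_i+a_i=2$ or some live vertex has degree two. In both cases step $i+1$ is short, and $\sigma_{i+1}\ge5/2$ contradicts $r_i>0$.

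**Case 2: $X_i$ has an isolated vertex $x$.**

As $d\ge2$, no vertex of $X_i$ is adjacent to all the others. So every dead vertex is isolated. Since $x$ is not of Type II, $p=p(x)$ is a full step with $1\le p<i$ and $X_p\subseteq N(x)$.

All neighbours of $x$ lie in $B_{i-1}$. They are therefore full at time $i-1$, and hence at time $p$. So step $p$ is clean as well as full, and all vertices of $B_p$ are full at time $p$.

The vertex $x$ is isolated in $H[R_p]$, so the tie-breaking rule gives $v_{p+1}\in X_p$. This vertex dominates $x$. Hence $i=p+1$.

Every dead vertex $x'\in X_i$ is isolated and adjacent to $v_i\in X_p$, so $p(x')=p$. Since $x'$ is not of Type II, it is adjacent to all of $X_p$. In particular, $X_i$ has no leaf. If $a_i=d$, then $X_p\cup X_i$ induces a $K_{d,d}$-component of $H[R_{p-1}]$, and $v_p$ was a trap. Therefore $1\le a_i\le d-1$.

We claim that

$$s_{i+1}\ge\max\{t_i-1,\ a_i\}\ge1. \tag{8}$$

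A live vertex of $X_i$ shows that $s_{i+1}\ge t_i-1$. If all vertices of $X_p$ have trace $X_i$ at time $p$, then $t_i-1\ge d-1\ge a_i$. Otherwise some vertex of $X_p$ has a different trace of size $d$, containing all $a_i$ dead vertices. Its trace at time $i$ is nonempty and has size at most $d-a_i$. This proves (8).

If $d=2$, then $a_i=1$ and $t_i\le2$. For $t_i=1$ we have $\ell_i\le2$. For $t_i=2$, the live vertex has degree three, so $\ell_i\le5/2$. Both contradict $r_i>0$, by Lemma 7.

If $d\ge3$, then (8) gives $\ell_i\le2s_{i+1}$. By Lemma 7, $r_i>0$ is possible only if step $i+1$ is clean, $s_{i+1}=1$, and $\ell_i=2$. Then $a_i=1$ and $t_i=2$. So $X_i$ has $d-1\ge2$ live vertices, none of them full at time $i$. One of them is not $v_{i+1}$, and the clean step $i+1$ leaves its trace unchanged. Hence step $i+2$ exists and is short. Now $\sigma_{i+1}+\sigma_{i+2}\ge2=\ell_i$, a contradiction. ∎

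For every debtor $i$, fix a vertex $x_i$ as in Lemma 9, and call $p(x_i)$ the *host* of $i$. The host equals $i$ for Type I and is smaller than $i$ for Type II.

**Lemma 10.** *The sets $N(x_i)$, over all debtors $i$, are pairwise disjoint. Each step $p\ge1$ hosts at most $d$ debtors.*

*Proof.* Suppose $i<j$ and $y\in N(x_i)\cap N(x_j)$. Since $x_i$ is dead, $y\in F_i$. Thus $y$ has a neighbour in $F_{i-1}$, as well as the neighbour $x_i\in X_i$. So $y\in B_{j-1}$ is not full at time $j-1$. This is impossible, because step $j$ is full.

If $p\ge1$ hosts $i$, then $N(x_i)$ meets $X_p$ by the minimality of $p$. As $|X_p|\le d$, the second assertion follows. ∎

### 5.4 Debts hosted by the opening

Let $D_0$ be the total debt of the debtors with host $0$.

**Lemma 11.** *$g_0-D_0\ge-M$.*

*Proof.* First suppose $d\ge3$ and $H$ has $L\ge1$ leaves. Then $|F_0|=2L$, $|B_0|\le L$, and

$$g_0=(A-2C-\lambda)L+|B_0|=(2d^2-5d-1)L+|B_0|.$$

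A debtor with host $0$ satisfies $N(x_i)\subseteq B_0$ and $r_i\le t_i+d-1\le d|N(x_i)|$. By Lemma 10, $D_0\le d|B_0|$. Hence $g_0-D_0\ge2d(d-3)L\ge0$.

In all other cases $F_0=N[v_0]$, where $v_0$ has minimum degree $\delta\le d$. A debtor with host $0$ has $N(x_i)\subseteq N(v_0)$, and hence $N(x_i)=N(v_0)$. So there is at most one such debtor. If it exists, all $\delta$ neighbours of $v_0$ are full at time $0$, and $\delta\ge2$ by (H1).

If $d\ge3$, then $H$ has no leaves, and the debt in question is at most $\delta+d-1$. Whether or not this debtor exists, $|B_0|-D_0\ge-(d-1)$. Therefore

$$g_0-D_0\ge A-C(d+1)-(d-1)=-4d.$$

If $d=2$, there are three possibilities.

- If $\delta=1$, then $D_0=0$ and $g_0\ge14-15-\frac72>-11$.
- If $\delta=2$ and $D_0=0$, then $g_0\ge14-\frac{45}2-\frac32=-10$.
- If $\delta=2$ and $D_0>0$, then $g_0=14-\frac{45}2-\frac12+2=-7$, and $D_0\le4$ by Lemma 8. ∎

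### 5.5 Inserting extra moves

We now lengthen the sequence. Process the steps $p=1,\dots,T$ in order. Put $X_p'=X_p\setminus\{x_p\}$ if $p$ is a debtor and $x_p$ was inserted at an earlier step. Otherwise put $X_p'=X_p$. The set $X_p'$ is nonempty, since debtors are full steps and $d\ge2$.

**Insertion rule.** If some debtor $i$ hosted by $p$ satisfies $X_p'\not\subseteq N[x_i]$, choose one such debtor and play $x_i$ immediately before $v_p$.

Every debtor $i$ hosted by $p$ satisfies

$$N(x_i)\cap X_p'\ne\emptyset. \tag{9}$$

Indeed, $N(x_i)$ meets $X_p$. If $x_p$ was inserted earlier, then $N(x_p)\subseteq F_{p-1}$. As $x_i\notin F_{p-1}$, the vertex $x_p$ is then not a neighbour of $x_i$.

We check that the new list is a sequence, after choosing witnesses again. A vertex inserted at step $p$ has all its neighbours in $F_p$. So when we reach step $p$, the dominated set consists of $F_{p-1}$ and the vertices already inserted. The undominated part of $X_p$ is therefore exactly $X_p'$.

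If there is no insertion at $p$, then $v_p$ has a witness in $X_p'$. If $x_i$ is inserted, it has a witness by (9), and $v_p$ has a witness in $X_p'\setminus N[x_i]$. Thus, with $I$ denoting the number of insertions,

$$\mu(H)\ge m_0+T+I. \tag{10}$$

**Lemma 12.** *The total debt of the debtors with positive host is at most $AI+2d\kappa$.*

*Proof.* If there is an insertion at step $p$, charge to it all debts hosted by $p$.

Suppose $p$ hosts a debtor $i$ but has no insertion. Then $X_p'\subseteq N[x_i]$. The vertex $x_i$ is not of Type I, since in that case $i=p$ and $X_p'=X_p\not\subseteq N[x_i]$. Hence it is of Type II, $i>p$, and $X_p'\subseteq N(x_i)$.

This applies to every debtor hosted by $p$, so by Lemma 10 there is only one. Moreover, the vertices of $X_p'$ lie in $B_{i-1}$. They are full at time $i-1$, and hence at time $p$. There are two cases.

- **$X_p'=X_p$.** Then step $p$ is clean. It is short by the definition of Type II. Charge $r_i\le2d$ to its reserve.
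- **$X_p'=X_p\setminus\{x_p\}$.** Then $t_p=a_p=1$, so $r_p\le\ell_p=1+\pi(x_p)\le4$. Charge $r_i$ to the earlier insertion of $x_p$.

Each reserve is charged at most once. An insertion, say of $x_p$, is charged at most $d$ debts hosted by the step where it occurs, and one of these is $r_p$. It is charged at most one further debt, and in that case $r_p\le4$. By Lemma 8 and (3), its total charge is at most $2d^2+4\le A$. ∎

Finally, combining (6), (7), (10) and Lemmas 11 and 12 gives

$$
\begin{aligned}
A\mu(H)-C|H|-\pi(V(H))
&\ge AI+\sum_{i=0}^Tg_i\\
&\ge g_0+AI+2d\kappa-\sum_{i\text{ debtor}}r_i\\
&\ge g_0-D_0\ \ge\ -M.
\end{aligned}
$$

This proves Proposition 6, and with it Theorems 1 and 2 and Corollary 3. ∎
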